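\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label={\rm(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newenvironment{proofclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sur}{sur}

\title{A sharp degree sum condition for spanning trees\\ with few branch vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The branch vertices of a tree are those with three or more neighbors. We show that, for every $s\ge1$ and all sufficiently large $n$, a connected $n$-vertex graph in which any $s+3$ independent vertices have degree sum at least $n-s$ has a spanning tree with at most $s$ branch vertices. The bound $n-s$ is sharp. This proves a conjecture of Ozeki and Yamashita for large graphs, and strengthens an asymptotic minimum degree theorem of DeBiasio and Lo. For arbitrary $n$, we show that the same condition gives a spanning tree with at most $2s+4$ branch vertices.
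\end{abstract}

\section{Introduction}

For a graph $G$, let $\sigma_k(G)$ be the least degree sum of an independent set of $k$ vertices, with $\sigma_k(G)=\infty$ if there is no such set. The \emph{branch vertices} of a tree are its vertices of degree three or more. By Ore's theorem~\cite{Ore}, an $n$-vertex graph with $\sigma_2\ge n-1$ has a Hamiltonian path, that is, a spanning tree without branch vertices. Win~\cite{Win} extended this to spanning trees of bounded maximum degree, and Broersma and Tuinstra~\cite{BT} to spanning trees with few leaves.

The corresponding question for branch vertices arose in the design of optical networks. A \emph{spider} is a tree with at most one branch vertex. Gargano, Hammar, Hell, Stacho and Vaccaro~\cite{GHHSV} found a spanning spider in every connected graph with $\delta\ge(n-1)/3$. Spiders of a more restricted shape were obtained under similar conditions by Chen, Ferrara, Hu, Jacobson and Liu~\cite{CFHJL} and by Kim, Kostochka and Luo~\cite{KKL}. For connected claw-free graphs, Gould and Shull~\cite{GS} showed that $\sigma_{2s+3}\ge n-2$ gives a spanning tree with at most $s$ branch vertices. For general graphs, Flandrin, Kaiser, Ku\v{z}el, Li and Ryj\'a\v{c}ek~\cite[Problem~11]{FKKLR} asked whether a bound of the form $\sigma_{s+3}\ge n+C$ suffices, and Ozeki and Yamashita proposed the exact bound.

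\begin{conjecture}[Ozeki and Yamashita~{\cite[Conjecture~30]{OY}}]\label{conj}
Let $s\ge1$. Every connected $n$-vertex graph $G$ with $\sigma_{s+3}(G)\ge n-s$ has a spanning tree with at most $s$ branch vertices.
\end{conjecture}

The closest earlier result is due to DeBiasio and Lo~\cite{DL}. They reached the same conclusion when $\delta(G)\ge(\frac1{s+3}+\gamma)n$, for fixed $\gamma>0$ and $n\ge n_0(\gamma,s)$. To our knowledge, neither the exact minimum degree bound nor an asymptotically sharp degree sum bound was known for any $s$. We prove the conjecture itself for large graphs.

\begin{theorem}\label{thm:main}
For every $s\ge1$ there is an $n_0=n_0(s)$ such that every connected graph $G$ on $n\ge n_0$ vertices with $\sigma_{s+3}(G)\ge n-s$ has a spanning tree with at most $s$ branch vertices.
\end{theorem}

In particular, $\delta(G)\ge\frac{n-s}{s+3}$ suffices for large $n$. The theorem also answers the question of Flandrin et al.\ for all $n$, with $C=(s+3)n_0(s)$. Indeed, if $n<n_0$ and $\sigma_{s+3}\ge n+C$, then the independence number is at most $s+2$, and Observation~\ref{obs:leaves} applies.

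We do not prove Conjecture~\ref{conj} for $n<n_0(s)$, and we give no explicit value of $n_0$. However, a separate argument gives the conjectured number of branch vertices up to a factor of about two, for every $n$.

\begin{theorem}\label{thm:all}
Every connected $n$-vertex graph $G$ has a spanning tree with at most $2\sum_{v}\frac1{d(v)+1}-1$ branch vertices. If $\sigma_{s+3}(G)\ge n-s$, then this tree has at most $2s+4$ branch vertices.
\end{theorem}

The bound in Theorem~\ref{thm:main} cannot be lowered. The first construction below is from~\cite{DL}. The second shows that for $s=1$ there is a quite different extremal graph, which our proof must also take into account.

\begin{example}\label{ex}
Let $m\ge2$. The following graphs have $\sigma_{s+3}=n-s-1$, and all their spanning trees have at least $s+1$ branch vertices:
\begin{enumerate}
\item a path on $s+1$ vertices, with one copy of $K_m$ glued at each inner vertex and two copies glued at each end;
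\item for $s=1$, two disjoint copies of $K_{m,m+1}$ with one edge between their smaller sides.
\end{enumerate}
\end{example}

\begin{proof}
The degree sums are $(s+3)(m-1)$ and $4m$, respectively. In (i), deleting any vertex of the path leaves three components. In (ii), each copy contains a branch vertex, since $K_{m,m+1}$ has no Hamiltonian path starting in its smaller side.
\end{proof}

Like the proof in~\cite{DL}, ours uses a partition into robust subgraphs and the absorbing lemma of DeBiasio and Nelsen~\cite{DN}. Section~\ref{sec:overview} gives an outline. In Section~\ref{sec:partition} we construct the partition, state our main lemma and two lemmas on the extremal cases, and deduce Theorem~\ref{thm:main}. The extremal cases are treated in Section~\ref{sec:extremal}. Section~\ref{sec:stars} contains a covering result, which we use in Section~\ref{sec:robust} to prove the main lemma. Section~\ref{sec:all} proves Theorem~\ref{thm:all}.

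\subsection{Notation}

We write $|G|$ for the order of $G$, $\alpha(G)$ for its independence number, and $N[v]$ for $N(v)\cup\{v\}$. For vertex sets $U$ and $W$, we let $d(v,U)=|N(v)\cap U|$, $N(U)=\bigcup_{u\in U}N(u)$ and $e(U,W)=\sum_{u\in U}d(u,W)$; the sets need not be disjoint. A tree $T$ has $b(T)$ branch vertices. A spider \emph{with center $c$} has no branch vertex other than possibly $c$, and its \emph{legs} are the paths left when $c$ is deleted. A \emph{greedy sequence} $x_1,x_2,\dots$ is formed by taking $x_j$ to be a vertex of least degree in $G$ among those outside $N[x_1]\cup\dots\cup N[x_{j-1}]$, for as long as there is one.

By $a\ll b$ we mean that $a$ is positive and sufficiently small in terms of $b$. The symbols $o$, $O$ and $\Omega$ refer to a sequence of graphs whose orders $n$ tend to infinity, and statements about such a sequence are meant for large $n$. We omit rounding where it is immaterial.

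\section{Overview of the proof}\label{sec:overview}

Consider a large counterexample $G$. Its vertices split into a small set $V_0$ of vertices of degree $o(n)$ and parts $V_1,\dots,V_t$ that essentially have no sparse cuts. We turn each of these $t$ parts into a clique and take a spanning tree $T$ of the new graph with as few leaves as possible. Unless $T$ is a path, it has at most $\alpha(G[V_0])+t$ leaves. This one choice covers the vertices of small degree and connects the parts.

Replacing the added edges of $T$ inside $V_i$ by edges of $G$ costs some number $q_i$ of new branch vertices. The main lemma says that, after a few edges are deleted, $V_i$ contains $q_i$ nested independent sets that do not expand. From these we obtain $q_i+1$ independent vertices with degree sum at most about $|V_i|$, and even $q_i+2$ such vertices if $q_i\ge2$. This already gives $\sigma_{s+3}(G)\le n+o(n)$.

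For the exact bound we examine the case of equality. If $T$ is not a path, then its leaves form a maximum independent set. This forces each part to lie on a pendant path of $T$, where degrees can be counted exactly. If $T$ is a path, then $s=1$ and $G$ is nearly covered by two nearly complete bipartite graphs, as in Example~\ref{ex}(ii). We treat this case directly.

\section{Robust partitions and chains}\label{sec:partition}

A partition $\{X,Y\}$ of $V(H)$ is a \emph{$\beta$-sparse cut} if $e(X,Y)<\beta|X||Y|$. As in~\cite{DL,DN}, we call $H$ \emph{$(\eta,\beta)$-robust} if it has no such cut and $\delta(H)\ge\eta|H|$.

\begin{observation}\label{obs:robust}
Let $0<\beta\le\eta/2$, let $H$ be $(\eta,\beta)$-robust, and let $Z$ be a set of at most $\beta\eta|H|/8$ vertices. Then $H-Z$ is $(\eta/2,\beta/2)$-robust, and any two of its vertices are joined in $H-Z$ by a path with at most $6/\eta$ vertices.
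\end{observation}

The first assertion is~\cite[Observation~4.7]{DN}. The second follows because no vertex has more than three neighbors on a shortest path. The next observation is standard.

\begin{observation}\label{obs:leaves}
A tree with $\ell\ge2$ leaves has at most $\ell-2$ branch vertices. If a spanning tree of $G$ has the minimum number of leaves and is not a path, then its leaves are independent in $G$.
\end{observation}

Indeed, an edge between two leaves would close a cycle through a branch vertex, and deleting an edge of the cycle at that vertex would leave fewer leaves.

Robust partitions of graphs with linear minimum degree appear in~\cite{CFS,DL}. We need a version that allows vertices of small degree.

\begin{lemma}\label{lma:partition}
Fix $k$, and consider a sequence of graphs $G$ with $\sigma_k(G)\ge n/2$. Along some subsequence there are constants $t\ge1$ and $0<\beta\le\eta/2$, a set $M$ of $o(n)$ vertices, and a partition $V(G)=V_0\cup V_1\cup\dots\cup V_t$ such that the following hold, where $K_i=V_i\setminus M$ and $1\le i,j\le t$:
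\begin{enumerate}
\item $V_0\subseteq M$, the maximum degree of a vertex of $V_0$ is $o(n)$, and $M=\emptyset$ if $V_0=\emptyset$;
\item $G[K_i]$ has minimum degree at least $\eta n$ and no $\beta$-sparse cut, and $e(K_i,K_j)=o(n^2)$ for $i\ne j$;
\item $\min_{v\in V_i}d(v,K_i)/(|M|+1)\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a greedy sequence in $G$. Since $\sigma_k(G)\ge n/2$, along a subsequence there are constants $0\le r<k$ and $c>0$ such that $x_1,\dots,x_r$ have degree $o(n)$ and $d(x_{r+1})\ge2cn$. Put $M=N[x_1]\cup\dots\cup N[x_r]$. Then $|M|=o(n)$ and $\delta(G-M)\ge cn$.

Call a partition of $G-M$ into $t$ parts, defined along a subsequence, \emph{separated} if each part has $\Omega(n)$ vertices and there are $o(n^2)$ edges between different parts. Each part then has at least $cn-o(n)$ vertices, so $t\le1/c$. Choose a separated partition with $t$ maximum. For some $\zeta=o(1)$, at most $\zeta n$ vertices have more than $\zeta n$ neighbors in other parts. Move each of them to a part in which it had at least $cn/t$ neighbors. The resulting partition $K_1,\dots,K_t$ is separated, and $\delta(G[K_i])\ge\eta n$ with $\eta=c/(2t)$. A cut of $G[K_i]$ of density $o(1)$ would have both sides of size at least $\eta n/2$, and so would give a separated partition with $t+1$ parts. Hence (ii) holds for some $\beta$.

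Let $\theta=\sqrt{(|M|+1)n}$ and $V_0=\{v\in M:d(v)\le\theta\}$. If $M\ne\emptyset$, then $x_1\in V_0$, so (i) holds. Form $V_1,\dots,V_t$ by adding each vertex of $M\setminus V_0$ to a set $K_i$ in which it has at least $(\theta-|M|)/t$ neighbors. This gives (iii).
\end{proof}

A \emph{$q$-chain} in a graph $F$ is a sequence of nonempty independent sets $A_1\supseteq\dots\supseteq A_q$ such that $|N(A_j)|\le|A_j|$ for all $j$, and
\[
d(v,A_j)\le|A_j\setminus A_{j+1}|\qquad\text{for all }v\in V(F)\text{ and }j<q.
\]
Our main lemma, proved in Section~\ref{sec:robust}, says that a robust graph needs branch vertices only if it is close to having a chain.

\begin{lemma}\label{lma:main}
Let $1/N\ll\eps,\eta,\beta$. Let $H$ be an $(\eta,\beta)$-robust graph on $N$ vertices, and let $y,z$ be distinct vertices. Let $q$ be the least number of branch vertices in a spanning tree of $H$ that has $y$ and $z$ among its leaves. If $q\ge1$, then some spanning subgraph $F$ of $H$ with $e(F)\ge e(H)-\eps N^2$ has a $q$-chain with $|A_q|\ge\eta N/8$.
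\end{lemma}

A long chain forces small degrees. The following calculation is a form of the one in~\cite[Lemma~4.2]{DL}.

\begin{lemma}\label{lma:chain}
Let $A_1,\dots,A_q$ be a $q$-chain in $F$, and put $B_j=N(A_j)$. Suppose that the vertices of each $A_j$ have average degree at least $d>0$. Then $d\le|B_j|\le|A_j|$ for all $j$, and $|F|\ge2d$. If $q\ge2$ and $g=|A_1\setminus A_2|$, then
\begin{equation}\label{eq:chain}
|F|\ge|A_1|+|B_1|\ge(g+|A_2|)\Big(1+\frac dg\Big)\ge\big(q+2\sqrt{q-1}\big)d.
\end{equation}
\end{lemma}

\begin{proof}
Clearly $d\le|B_j|\le|A_j|$, and $|F|\ge|A_1|+|B_1|$ since $A_1$ is independent. For $j<q$ we have $d|A_j|\le e(A_j,B_j)\le|B_j||A_j\setminus A_{j+1}|$. So if $q\ge2$, then $|A_j\setminus A_{j+1}|\ge d$ for $j<q$, and $|B_1|\ge d|A_1|/g$. As $|A_q|\ge d$, we get $|A_2|\ge(q-1)d$. Finally,
\[
(g+(q-1)d)(1+d/g)=qd+g+(q-1)d^2/g\ge qd+2d\sqrt{q-1}.\qedhere
\]
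\end{proof}

The next two lemmas are proved in Section~\ref{sec:extremal}. If $x$ is a leaf of a tree that is not a path, let $c_x$ be the nearest branch vertex, and let $P_x$ be the vertex set of the path from $x$ to $c_x$, excluding $c_x$. The sets $P_x$ are disjoint and contain no branch vertices.

\begin{lemma}\label{lma:pendant}
Let $G$ be a connected graph with a partition $V(G)=V_0\cup\dots\cup V_t$, where $\delta(G[V_i])\ge1$ for $i\ge1$. Obtain $G'$ by turning each of $V_1,\dots,V_t$ into a clique. Let $T$ be a spanning tree of $G'$ with the minimum number $\ell$ of leaves, and suppose that $\ell=\alpha(G[V_0])+t\ge3$. Then:
\begin{enumerate}
\item $N_{G'}(x)\subseteq P_x\cup\{c_x\}$ for every leaf $x$;
\item for $i\ge1$, the set $V_i$ contains exactly one leaf $x$, and $V_i\subseteq P_x\cup\{c_x\}$;
\item for this leaf $x$, either $G[P_x\cup\{c_x\}]$ has a spanning spider with center $c_x$, or $P_x$ contains two vertices which, in $G$, are nonadjacent, have all their neighbors in $P_x\cup\{c_x\}$, and have degree sum at most $|P_x|-1$.
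\end{enumerate}
\end{lemma}

\begin{lemma}\label{lma:two}
Consider a sequence of connected graphs $G$ with $\delta(G)=\Omega(n)$ and no spanning spider. Suppose that disjoint sets $X_1,Y_1,X_2,Y_2$, each of size $\Omega(n)$, cover all but $o(n)$ vertices, and that $|X_i|=|Y_i|+o(n)$ and $e(X_i,Y_i)=|X_i||Y_i|-o(n^2)$ for $i=1,2$. Then $\sigma_4(G)\le n-2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that for some $s$ there is a sequence of counterexamples $G$ with $n\to\infty$. Apply Lemma~\ref{lma:partition} with $k=s+3$, and let $a=\alpha(G[V_0])$. By part (i) of that lemma, $a\le s+2$. Below, $i$ and $j$ range over $1,\dots,t$.

Obtain $G'$ by turning each $V_i$ into a clique. Choose a spanning tree $T$ of $G'$ with the minimum number $\ell$ of leaves and, subject to this, with as few edges as possible between distinct parts $V_i,V_j$. By Observation~\ref{obs:leaves}, $\ell\le\max\{2,a+t\}$.

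The tree $T$ has maximum degree at most $\ell$, and it is a union of fewer than $\ell$ paths. Suppose that one of these paths passes from $V_i$ to another part $V_j$ twice, along $u_1v_1$ and later along $u_2v_2$. Replacing these edges by $u_1u_2$ and $v_1v_2$ gives a spanning tree with the same degrees, contrary to the choice of $T$. So $T$ has $O(1)$ edges between distinct parts $V_i,V_j$. Let $Z_i$ be the set of vertices of $V_i$ that are leaves or branch vertices of $T$, or have a neighbor in $T$ outside $V_i$. Then $|Z_i|=O(|M|+1)$.

We next replace $T[V_i]$ by a forest $T_i\subseteq G[V_i]$. The edges of $T[V_i]$ split into fewer than $|Z_i|$ paths, whose ends lie in $Z_i$ and whose interiors partition the nonempty set $V_i\setminus Z_i$. We shall join the same pairs of ends in $G$, sending one of the connections through the vertices of $(V_i\cap M)\setminus Z_i$ in some order. So there are $O(|M|+1)$ pairs of vertices of $Z_i\cup(V_i\cap M)$ to be joined through $K_i\setminus Z_i$.

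By Lemma~\ref{lma:partition}(iii), we can choose a neighbor in $K_i\setminus Z_i$ for each member of each pair, with all chosen neighbors distinct. For all pairs but one, use Observation~\ref{obs:robust} to join the two chosen neighbors by a path of bounded length in $G[K_i\setminus Z_i]$, avoiding the other chosen neighbors and the earlier paths. Let $H_i$ be what remains of $G[K_i\setminus Z_i]$ when these paths are deleted. It is $(\eta/2,\beta/2)$-robust and has $|V_i|-o(n)$ vertices, including the chosen neighbors $y_i,z_i$ of the last pair. Join the last pair through a spanning tree of $H_i$ in which $y_i$ and $z_i$ are leaves, with the least possible number $q_i$ of branch vertices.

This defines $T_i$. Substituting $T_i$ for $T[V_i]$ keeps a spanning tree and adds exactly $q_i$ branch vertices. Doing so for all $i$ gives a spanning tree of $G$, so
\begin{equation}\label{eq:cost}
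s+1\le b(T)+\sum_iq_i.
\end{equation}

We now look for independent vertices of small degree. If $q_i=0$, put $U_i=K_i$, $d_i=|V_i|$ and $p_i=1$. If $q_i\ge1$, apply Lemma~\ref{lma:main} to $H_i$, with $\eps$ tending to $0$ sufficiently slowly. This gives a $q_i$-chain, consisting of sets of size $\Omega(n)$, in a graph $F_i$ that contains all but $o(n^2)$ of the edges of $G$ meeting $V_i$. Let $U_i$ be a member of the chain whose average degree $d_i$ in $F_i$ is least. Put $p_i=2$ if $q_i=1$, and $p_i=q_i+2$ if $q_i\ge2$.

In all cases the average degree of $U_i$ in $G$ is at most $d_i+o(n)$, and $p_id_i\le|V_i|$ by Lemma~\ref{lma:chain}. Since $d_i=\Omega(n)$, the $q_i$ are bounded. Pass to a subsequence on which $a$, $\ell$ and all $q_i$ are constant.

Take an independent set of $a$ vertices in $V_0$, and for each $i$ add $p_i$ vertices chosen uniformly and independently from $U_i$. If $p_i\ge2$, then $U_i$ spans $o(n^2)$ edges of $G$. So, by Lemma~\ref{lma:partition}(i) and (ii), all these vertices are distinct and independent with probability $1-o(1)$. Taking expectations, we find an independent set of size $a+\sum_ip_i$ with degree sum at most $\sum_ip_id_i+o(n)\le n+o(n)$. If this set had more than $s+3$ vertices, we could discard a vertex of $U_1$, which has degree at least $\eta n$, and contradict the hypothesis. Hence
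\begin{equation}\label{eq:budget}
a+\sum_ip_i\le s+3,\quad\text{and if equality holds then }p_id_i=|V_i|-o(n)\text{ for all }i.
\end{equation}
If $a+t\ge2$, then \eqref{eq:cost} and \eqref{eq:budget} give
\begin{equation}\label{eq:tight}
s+3\le b(T)+2+\sum_iq_i\le\ell+\sum_iq_i\le a+\sum_i(q_i+1)\le a+\sum_ip_i\le s+3.
\end{equation}
So equality holds throughout. In particular, $\ell=a+t$ and every $q_i$ is at most $1$.

\medskip\noindent\emph{Case 1: $a+t\ge3$.} Apply Lemma~\ref{lma:pendant}. Suppose that $q_i=1$, and let $x$ be the leaf in $V_i$. If $G[P_x\cup\{c_x\}]$ had a spanning spider with center $c_x$, we could substitute it for the path from $x$ to $c_x$, and substitute $T_j$ for $T[V_j]$ for all $j\ne i$. This would give a spanning tree of $G$ with at most $b(T)+\sum_jq_j-1=s$ branch vertices. So $P_x$ contains two vertices as in Lemma~\ref{lma:pendant}(iii), and we select them.

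Also select every leaf $x$ that is not in a part with $q_i=1$; it has degree at most $|P_x|$. A vertex selected from $P_x$ has all its neighbors in $P_x\cup\{c_x\}$. So the $\ell+\sum_iq_i=s+3$ selected vertices are independent, and their degree sum is at most
\[
\sum_x|P_x|-\sum_iq_i\le n-b(T)-\sum_iq_i=n-s-1,
\]
a contradiction.

\medskip\noindent\emph{Case 2: $a+t=2$.} By \eqref{eq:tight}, $\sum_iq_i=s+1\ge2$. Hence $t=2$, $a=0$, $s=1$ and $q_1=q_2=1$. In particular $M=\emptyset$, so $\delta(G)\ge\eta n$. Let $X_i=U_i$ and $Y_i=N_{F_i}(U_i)$. We have $d_i\le|Y_i|\le|X_i|$ and $e(X_i,Y_i)\ge d_i|X_i|$, while $2d_i=|V_i|-o(n)$ by \eqref{eq:budget}. So Lemma~\ref{lma:two} applies and gives $\sigma_4(G)\le n-2$, a contradiction.

\medskip\noindent\emph{Case 3: $a=0$ and $t=1$.} Again $\delta(G)\ge\eta n$. The tree $T$ is a path, so $q_1\ge s+1\ge2$ by \eqref{eq:cost}. By \eqref{eq:budget}, $q_1=s+1$ and $(q_1+2)d=n-o(n)$, where $d=d_1$. Now \eqref{eq:chain} forces $q_1=2$ and $s=1$. In the notation of Lemma~\ref{lma:chain},
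\[
4d+o(n)\ge|A_1|+|B_1|\ge(g+|A_2|)\Big(1+\frac dg\Big)\ge\frac{(g+d)^2}{g}=4d+\frac{(g-d)^2}{g}.
\]
Thus $g$, $|A_2|$ and $|B_2|$ are $d+o(n)$, and $|B_1|=2d+o(n)$. In $F_1$ we have $e(A_2,B_2)\ge d|A_2|$ and
\[
e(A_1\setminus A_2,B_1\setminus B_2)=e(A_1,B_1\setminus B_2)\ge d|A_1|-g|B_2|=d^2-o(n^2).
\]
So Lemma~\ref{lma:two} applies to the pairs $(A_2,B_2)$ and $(A_1\setminus A_2,B_1\setminus B_2)$, and gives the final contradiction.
\end{proof}

\section{The extremal cases}\label{sec:extremal}

The proof of Lemma~\ref{lma:pendant} combines rotations, as used by P\'osa~\cite{Posa}, with a closure lemma in the style of Bondy and Chv\'atal~\cite{BC}.

\begin{lemma}\label{lma:closure}
Let $c,x,x'$ be distinct vertices of a graph $J$, with $xx'\notin E(J)$ and $d(x)+d(x')\ge|J|-1$. If $J+xx'$ has a spanning spider with center $c$, then so does $J$.
\end{lemma}

\begin{proof}
Suppose not. Delete $xx'$ from a spanning spider of $J+xx'$ with center $c$. By symmetry we may assume that this leaves a spider with a leg ending at $x$, and a path $Q$ starting at $x'$. Direct the legs away from $c$, and $Q$ away from $x'$. The vertex $x'$ is adjacent neither to $c$ nor to the end of a leg, and $x$ is not adjacent to the last vertex of $Q$.

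For $u\in N(x')$, let $u^*$ be the predecessor of $u$ (possibly $c$) if $u$ lies on $Q$ or on the leg of $x$, and the successor of $u$ otherwise. If $xu^*$ were an edge, then adding $xu^*$ and $x'u$ and deleting $uu^*$ would give a spanning spider of $J$ with center $c$. The vertices $u^*$ are distinct, and none of them is $x$ or the last vertex of $Q$. So $x$ has at least $d(x')+1$ non-neighbors other than itself, which gives $d(x)+d(x')\le|J|-2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma:pendant}]
We have $\alpha(G')\le\alpha(G[V_0])+t=\ell$. So, by Observation~\ref{obs:leaves}, the leaves of any spanning tree of $G'$ with $\ell$ leaves form a maximum independent set, with exactly one vertex in each of $V_1,\dots,V_t$.

Let $x$ be a leaf of $T$, and let $xu\in E(G')\setminus E(T)$. Let $u^-$ be the neighbor of $u$ on the path of $T$ from $u$ to $x$, and put $T_u=T+xu-uu^-$. In this spanning tree $x$ is not a leaf, and only $u^-$ has smaller degree than in $T$. Hence $d_T(u^-)=2$, and the leaves of $T_u$ are those of $T$ with $x$ replaced by $u^-$. So $u^-$ is adjacent in $G'$ to no leaf of $T$ other than $x$. As the leaves of $T$ form a maximum independent set, $u^-$ is adjacent to $x$. Repeating the argument with $u^-$ in place of $u$, we see that all inner vertices of the path from $u$ to $x$ have degree two in $T$. This proves (i), and (ii) follows since $V_i$ is a clique of $G'$.

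Now let $x\in V_i$. Since $T_u$ has a leaf in $V_i$, we always have $u^-\in V_i$. Thus $V_i$ is an initial segment $x_1,\dots,x_m$ of the path from $x=x_1$ to $c_x$. For $1<j<m$, the vertex $x_j$ is a leaf of $T_{x_{j+1}}$, and in that tree $P_{x_j}=P_x$ and $c_{x_j}=c_x$. Applying (i) to these trees shows that every vertex of $Y=\{x_1,\dots,x_{m-1}\}$ has all its neighbors in $P_x\cup\{c_x\}$.

Let $J=G[P_x\cup\{c_x\}]$. By (ii), $P_x$ meets none of $V_1,\dots,V_t$ except $V_i$, so the path of $T$ from $c_x$ to $x_m$ lies in $J$. Also $x_m$ has a neighbor in $Y$ in the graph $J$. So turning $Y$ into a clique gives $J$ a Hamiltonian path starting at $c_x$. If every nonadjacent pair in $Y$ has degree sum at least $|P_x|=|J|-1$, then repeated use of Lemma~\ref{lma:closure} shows that $J$ has a spanning spider with center $c_x$. This proves (iii).
\end{proof}

For Lemma~\ref{lma:two} we need a classical result.

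\begin{theorem}[Moon and Moser~\cite{MM}]\label{thm:MM}
A bipartite graph with $m\ge2$ vertices on each side is Hamiltonian if, for every $1\le j\le m/2$, each side has fewer than $j$ vertices of degree at most $j$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lma:two}]
Fix $\gamma>0$ such that $\delta(G)$ and the sizes of the four sets are at least $10\gamma n$. Call $X_i$ and $Y_i$ \emph{partners}. All but $o(n)$ vertices lie in one of the four sets and have at least $2\gamma n$ neighbors in its partner. Each other vertex has at least $2\gamma n$ neighbors in some set, and we put it in the partner of that set. The four sets now partition $V(G)$.

As long as we can decrease $\sum_i\big||X_i|-|Y_i|\big|$ by moving a vertex to a set in whose partner it has at least $\gamma n$ neighbors, we do so. This stops after $o(n)$ moves. So the hypotheses still hold, and the bipartite graph $J_i$ formed by the edges between $X_i$ and $Y_i$ has minimum degree at least $\gamma n/2$. Rename the sets so that the numbers $h_i=|X_i|-|Y_i|$ satisfy $0\le h_1\le h_2$.

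After any $o(n)$ vertices are deleted from $J_i$, any two remaining vertices are joined by a path of length at most four. If the remaining sides have equal size, then Theorem~\ref{thm:MM} also gives a Hamiltonian cycle. Define the \emph{$i$-surplus} of a subgraph to be its number of vertices in $X_i$ minus its number in $Y_i$. Call a spider \emph{extendable} if it has $o(n)$ vertices and, for $i=1,2$, its $i$-surplus is $h_i$ and $J_i$ contains its center or the end of a leg. By attaching a Hamiltonian path of what remains of each $J_i$, we could extend such a spider to a spanning one. So $G$ has no extendable spider.

Let $\Gamma_i$ be the graph formed by the edges of $G$ that meet $X_i$ and avoid $Y_i$.

\begin{claim}\label{clm:matching}
For $i=1,2$, every matching in $\Gamma_i$ has fewer than $h_i$ edges. In particular, $h_i\ge1$.
\end{claim}

\begin{proofclaim}
Let $j=3-i$. We show that $\Gamma_i$ has no matching $\mathcal M$ of $h_i$ edges of which at most $h_j$ meet $X_j$. For $i=1$ this proves the claim, as $h_1\le h_2$. It then proves it for $i=2$, because edges of $\Gamma_2$ meeting $X_1$ belong to $\Gamma_1$.

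Suppose that $\mathcal M$ exists. Say that $m$ of its edges lie inside $X_i$; the others join $X_i$ to $J_j$. If $m<h_i$, let $E$ be the set of these other edges. If $m=h_i$, let $E$ consist of any one edge between $J_1$ and $J_2$, which exists as $G$ is connected. Choose $c\in Y_j$ not covered by $E$. Join $c$ to the ends of $E$ in $J_j$ by internally disjoint short paths of $J_j$, and add $E$. This gives a spider with center $c$ whose legs end in $J_i$.

Using short paths of $J_i$, extend one leg through all $m$ edges of $\mathcal M$ inside $X_i$, starting with the edge at its current end if there is one. The part of this leg in $X_i\cup Y_i$ has $i$-surplus $m+1$ if both its ends are in $X_i$, and $m$ if its ends are on different sides. By adding one more vertex if necessary, we arrange the former if $m<h_i$ and the latter if $m=h_i$. In either case the spider has $i$-surplus $h_i$.

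Its $j$-surplus is one less than the number of edges of $E$ meeting $X_j$, and so is at most $h_j$. Adding neighbors of $c$ in $X_j$ as new legs now gives an extendable spider, a contradiction.
\end{proofclaim}

\begin{claim}\label{clm:degree}
Every vertex $v\notin Y_i$ has fewer than $\gamma n$ neighbors in $X_i$.
\end{claim}

\begin{proofclaim}
Suppose not, and let $j=3-i$. If $v\in X_i$, then $\Gamma_i$ has an edge, so $h_i\ge2$, and moving $v$ to $Y_i$ decreases $h_i$ by two. If $v\in X_j$, then moving $v$ to $Y_i$ decreases both $h_1$ and $h_2$. Both contradict the choice of the partition. If $v\in Y_j$, then a star with center $v$, with $h_i$ leaves in $X_i$ and $h_j+1$ leaves in $X_j$, is extendable.
\end{proofclaim}

Let $C_i$ be the vertex set of a maximum matching in $\Gamma_i$, so that $|C_i|\le2(h_i-1)$ by Claim~\ref{clm:matching}. Put $X_i'=X_i\setminus(C_1\cup C_2)$. Then $|X_i'|\ge8\gamma n$, the set $X_1'\cup X_2'$ is independent, and $N(X_i')\subseteq Y_i\cup C_i$. By Claim~\ref{clm:degree},
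\[
e(X_i',C_i)\le2(h_i-1)\gamma n\le(h_i-1)|X_i'|/4.
\]
So at least half of the vertices of $X_i'$ have degree at most $|Y_i|+(h_i-1)/2=(|J_i|-1)/2$. Two such vertices from each of $X_1'$ and $X_2'$ have total degree at most $n-2$.
\end{proof}

\section{Stars and paths}\label{sec:stars}

In this section we choose the branch vertices for Lemma~\ref{lma:main}, and build the chain at the same time. A flow argument takes the place of the regularity lemma used in~\cite{DL}.

\begin{lemma}\label{lma:stars}
Let $1/N\ll\xi,\eta$, and let $H$ be a graph with $|H|\le N$ and $\delta(H)\ge\eta N$. Then there is a set $S$ of $r\le2/\eta$ vertices such that:
\begin{enumerate}
\item the vertices of $H-S$ can be partitioned into paths, all but at most $5\xi N$ of which have an end in $N(S)$;
\item if $r\ge1$, then deleting at most $\xi N^2$ edges from $H$ leaves a graph that has an $r$-chain with $|A_r|\ge\eta N/2$;
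\item if $r\ge1$ and $H$ is bipartite with sides $X,Y$, where $|X|\ge|Y|$, then $S\cap Y\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V=V(H)$ and $D=\lceil\sqrt N\rceil$. Call $R\subseteq V$ \emph{supported} if every vertex of $R$ can choose $D$ of its neighbors so that no vertex is chosen more than $D$ times. For $A\subseteq V$ put
\[
\phi(A)=D|A|-\sum_{v\in V}\min\{D,d(v,A)\}=\max_{B\subseteq V}\big(D(|A|-|B|)-e(A,V\setminus B)\big).
\]
The maximum is attained at $B(A)=\{v:d(v,A)\ge D\}$. By the max-flow min-cut theorem, $R$ is supported if and only if $\phi(A)\le0$ for all $A\subseteq R$. Each function $A\mapsto\min\{D,d(v,A)\}$ is submodular, so
\begin{equation}\label{eq:super}
\phi(A\cap A')+\phi(A\cup A')\ge\phi(A)+\phi(A').
\end{equation}

Start with $R_0=V$. If $R_{j-1}$ is not supported, let $A_j$ be a smallest set maximizing $\phi$ among the subsets of $R_{j-1}$. Let $B_j=B(A_j)$, let $v_j$ be a vertex with the most neighbors in $A_j$, and put $R_j=R_{j-1}\setminus N(v_j)$. Since $\phi(A_j)>0$,
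\begin{equation}\label{eq:violator}
|A_j|>|B_j|\quad\text{and}\quad e(A_j,V\setminus B_j)<D|A_j|.
\end{equation}
Thus $e(A_j,B_j)\ge|A_j|\eta N/2$, and so $d(v_j,A_j)\ge\eta N/2$. The process therefore stops after $r\le2/\eta$ steps. The vertices $v_j$ are distinct, and with $S=\{v_1,\dots,v_r\}$ the set $R=R_r=V\setminus N(S)$ is supported.

To prove (i), fix choices showing that $R$ is supported. Let $L=\lceil1/\xi\rceil$, and give each vertex an independent uniform label in $\{1,\dots,L\}$. Draw an arc from $u$ to $v$ if $v$ chose $u$ and the label of $v$ exceeds that of $u$ by one. By Chernoff's bound, there is a labeling in which at most $2\xi N$ vertices have label $1$, all other vertices of $R$ have in-degree at least $(1-\xi)D/L$, and all in-degrees and out-degrees are at most $(1+\xi)D/L$. By K\H{o}nig's edge coloring theorem, there is a set of at least $|R|-4\xi N$ arcs with distinct heads and distinct tails. Labels increase along arcs, so these arcs partition $V$ into paths, at most $4\xi N$ of which start in $R$. Deleting $S$ creates at most $r$ new starting vertices, and (i) follows.

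For (ii), let $j<r$. As $A_j\cup A_{j+1}\subseteq R_{j-1}$, we have $\phi(A_j\cup A_{j+1})\le\phi(A_j)$. By \eqref{eq:super}, $\phi(A_j\cap A_{j+1})\ge\phi(A_{j+1})$, and so $A_{j+1}\subseteq A_j$ by minimality. Next let $A=A_1\setminus B_1$ and $B=B_1\setminus A_1$. Then $|A|-|B|=|A_1|-|B_1|$ and, since $A\subseteq V\setminus B_1$,
\[
e(A,V\setminus B)=e(A,V\setminus B_1)+e(A_1\cap B_1,A)\le e(A_1,V\setminus B_1).
\]
Thus $\phi(A)\ge\phi(A_1)$, and minimality gives $A_1\cap B_1=\emptyset$.

For each $j$, delete the edges between $A_j$ and $V\setminus B_j$. By \eqref{eq:violator}, at most $rDN\le\xi N^2$ edges are deleted. In the remaining graph $N(A_j)\subseteq B_j$, so $A_1$ is independent and $|N(A_j)|\le|A_j|$. For $j<r$, every vertex has at most $d_H(v_j,A_j)\le|A_j\setminus A_{j+1}|$ neighbors in $A_j$. As $|A_r|\ge d_H(v_r,A_r)\ge\eta N/2$, this proves (ii).

For (iii), suppose that $S\subseteq X$. Then $X\subseteq R$, so $X$ is supported. Since $|X|\ge|Y|$, the choices made by $X$ form a $D$-regular spanning subgraph of $H$. But then $V$ is supported, and $r=0$.
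\end{proof}

\section{Spanning trees in robust graphs}\label{sec:robust}

A graph on $N$ vertices is \emph{$\mu$-near-bipartite} if its vertices can be split into two sets, each spanning fewer than $\mu N^2$ edges. A path $P$ \emph{absorbs} a set $W$ disjoint from it if some path with the same ends as $P$ has vertex set $V(P)\cup W$. We quote the absorbing lemma in the form given in~\cite[Lemma~6.1]{DL}.

\begin{lemma}[DeBiasio and Nelsen~\cite{DN}]\label{lma:absorb}
Let $1/N\ll\beta\ll\eta$ and $\rho=\beta^{32/\beta^2}$. Every $(\eta,\beta)$-robust graph $H$ on $N$ vertices has a path $P$ with at most $\rho N$ vertices such that:
\begin{enumerate}
\item if $H$ is not $\beta^4$-near-bipartite, then $P$ absorbs every $W\subseteq V(H)\setminus V(P)$ with $|W|\le\rho^3N$;
\item otherwise there is a partition $\{X,Y\}$ of $V(H)$, in which every vertex has at least $\eta N/2$ neighbors on the other side, such that $P$ absorbs every $W\subseteq V(H)\setminus V(P)$ with $|W\cap X|=|W\cap Y|\le\rho^3N$.
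\end{enumerate}
\end{lemma}

If $H$ is bipartite, then we may take $\{X,Y\}$ to be its bipartition. Indeed, two vertices that are absorbed together lie on different sides of the bipartition, so the two partitions agree outside $P$.

The following proof uses the plan of~\cite[Section~6]{DL}: we set aside an absorbing path and a reservoir, cover the rest, and in the near-bipartite case use a branch vertex to balance what is left over.

\begin{proof}[Proof of Lemma~\ref{lma:main}]
By decreasing $\beta$, we may assume that $\beta\ll\eps,\eta$. The graph $H^-=H-\{y,z\}$ is $(\eta/2,\beta/2)$-robust. If it is not $(\beta/2)^4$-near-bipartite, let $H_0=H^-$. Otherwise, let $H_0$ be the bipartite graph formed by a maximum cut $\{X,Y\}$ of $H^-$; we call this the \emph{bipartite case}. In both cases $\delta(H_0)\ge\eta N/3$ and $e(H_0)\ge e(H^-)-\beta^4N^2$.

A cut of $H_0$ with a side of size at most $\eta N/6$ has density at least $\eta/6$. Any other cut separates at least $\eta N^2/13$ pairs, so it has density at least $\beta/2-13\beta^4/\eta$. Hence $H_0$ is $(\eta/3,\beta/4)$-robust. Apply Lemma~\ref{lma:absorb} to $H_0$, with parameters $(\eta/3,\beta/4)$ in the bipartite case and $(\eta/2,\beta/2)$ otherwise. We get a path $P$ and a constant $\rho\le\beta^2$. Choose distinct neighbors $y',z'$ of $y,z$ in $V(H_0)\setminus V(P)$, and put $Z=V(P)\cup\{y',z'\}$.

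Let $\Lambda=18/\eta$, and choose $1/N\ll\xi\ll\nu\ll\rho$. For any two vertices $u,v$ of $H_0$, Observation~\ref{obs:robust} lets us greedily find $\rho N$ disjoint paths in $H_0-(Z\cup\{u,v\})$ from $N_{H_0}(u)$ to $N_{H_0}(v)$, each with at most $\Lambda$ vertices. Put each vertex of $H_0-Z$ into a set $Q$ independently with probability $\rho^4$. By Chernoff's bound we may assume that $|Q|\le2\rho^4N$ and that, for every pair $u,v$, at least $\nu N$ of its paths lie in $Q$.

In the bipartite case write $\sur(U)=|U\cap X|-|U\cap Y|$. All paths from $y'$ to $z'$ in $H_0$ have the same surplus $\tau_0\in\{-1,0,1\}$. Name the sides so that
\[
\tau=|X|-|Y|-\tau_0\ge0.
\]
Add vertices of $H_0-Z$ to $Q$ so that $\sur(Q\cup Z)=\tau_0$ and $|Q|\le5\rho^4N$. Then $|\sur(Q)|\le4$.

Let $H_1=H_0-(Z\cup Q)$. It has minimum degree at least $\eta N/4$, and in the bipartite case it has surplus $\tau\ge0$. Apply Lemma~\ref{lma:stars} to $H_1$, with $\eta/4$ in place of $\eta$, to obtain $r$, $S$ and a family of paths. In the bipartite case with $r=0$, delete one vertex of $Y\cap V(H_1)$ from its path and put it in $S$. By Lemma~\ref{lma:stars}(iii), $S$ now always meets $Y$ in the bipartite case.

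Call a path of the family a \emph{leg} if it has an end in $N_{H_1}(S)$. The other paths of the family, the single vertices of $S$, and $P$ are together fewer than $6\xi N$ disjoint paths. Greedily link them through $Q$ into one path $P^*$ of $H_0$ from $y'$ to $z'$. This uses at most $6\xi\Lambda N<\nu N/2$ vertices of $Q$. Add the edges $yy'$ and $zz'$, and attach each leg by one end to a vertex of $S$. We obtain a tree whose branch vertices lie in $S$, in which $y$ and $z$ are leaves, and which covers all of $H$ except $W=Q\setminus V(P^*)$.

In the bipartite case we must balance $W$. If $\lambda$ is the total surplus of the legs, then $\sur(W)=\tau-\lambda$. Also $|\sur(W)|\le7\xi\Lambda N<\nu N/2$. If $\sur(W)>0$, take a vertex of $S\cap Y$. It has at least $\nu N/2$ neighbors in $W\cap X$, and we attach $\sur(W)$ of them to it as leaves. If $\sur(W)<0$, then $\lambda\ge|\sur(W)|$, because $\tau\ge0$. So at least $|\sur(W)|$ legs have both ends in $X$, and we move the free ends of exactly that many into $W$. Now $\sur(W)=0$.

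In both cases $|W|\le6\rho^4N$, so $P$ absorbs $W$. This gives a spanning tree of $H$ showing that $q\le|S|$.

If $r\ge1$, then $q\le r$. Let $F$ be the graph from Lemma~\ref{lma:stars}(ii), with the other vertices of $H$ added as isolated vertices, and take the first $q$ sets of its chain. We have $|A_q|\ge\eta N/8$ and
\[
e(H)-e(F)\le2N+\beta^4N^2+|Z\cup Q|N+\xi N^2\le\eps N^2.
\]
If $r=0$, then $1\le q\le|S|$ shows that we are in the bipartite case and $q=1$. Let $F$ have the edges of $H_0$, and let $A_1$ be the larger of $X$ and $Y$.
\end{proof}

\section{Graphs of arbitrary order}\label{sec:all}

The sum in Theorem~\ref{thm:all} is the lower bound of Caro~\cite{Caro} and Wei~\cite{Wei} on the independence number. We use it as a potential while growing a tree.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We maintain a tree, the set $R$ of vertices outside it, and a set $L$ of \emph{active} vertices of the tree. For $v\in R$ let $d'(v)=d(v,R\cup L)$ and $w(v)=1/(d'(v)+1)$. Write $w(X)=\sum_{v\in X}w(v)$ and $\Phi=w(R)$. Initially the tree is empty, and $\Phi$ equals $W=\sum_v1/(d(v)+1)$.

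The tree grows in rounds until $R=\emptyset$. A round starts with $L=\emptyset$. We move one vertex from $R$ to $L$; except in the first round, we choose it adjacent to the tree and attach it by one edge. Then, while $L\ne\emptyset$, we pick $x\in L$, let $X=N(x)\cap R$, perform the first of the following steps that applies, and remove $x$ from $L$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $X=\emptyset$, do nothing.
\item If $w(X)\ge1$, attach all of $X$ to $x$ and move $X$ to $L$.
\item If $|X|=1$, or if $d'(u)\ge2$ for all $u\in X$, choose $v\in X$ with $d'(v)$ least, attach it to $x$, and move it to $L$.
\item Otherwise, attach to $x$ a vertex $u\in X$ with $d'(u)=1$, and delete $u$ from $R$. Then perform (c) with $X\setminus\{u\}$, whose vertices all have $d'\ge2$ since $w(X)<1$.
\end{enumerate}

Step (a) does not change $\Phi$, and step (b) decreases it by at least $1$. In step (c), $\Phi$ loses $w(v)$, and the removal of $x$ from $L$ increases it by
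\[
\sum_{u\in X\setminus\{v\}}\frac{w(u)}{d'(u)}\le\frac{1-w(v)}{d'(v)}=w(v).
\]
So (c) does not increase $\Phi$. In step (d), the vertex $u$ has weight $1/2$ and no neighbor in $R$, so $\Phi$ decreases by at least $1/2$.

We claim that a round with $m$ steps of types (b) and (d) decreases $\Phi$ by at least $(m+1)/2$. This is clear if it has a step of type (b). Otherwise $|L|=1$ at the start of every step, and the last vertex $v$ to become active has no neighbor in $R$. If $v$ started the round, then it had weight $1$. If not, then $d'(v)=1$ when it was attached. This can only happen in a step of type (c) with $X=\{v\}$, and such a step decreases $\Phi$ by $1/2$. The claim follows.

A branch vertex arises only from a step of type (b) or (d), or from the start of a round other than the first. So the final tree has at most $2W-1$ branch vertices.

For the second assertion, put $k=s+3$. It suffices to show that $W<k$, so suppose that $W\ge k$. Take a greedy sequence, and let $R_j$ be the set from which $x_j$ is chosen. Give each vertex $v$ the weight $1/(d(v)+1)$, and put $D_j=d(x_j)+1$. Vertices of $R_j$ have weight at most $1/D_j$, so $R_j\cap N[x_j]$ has weight at most $1$. Hence $x_1,\dots,x_k$ exist. Let $w_j\le1$ be the weight of $R_j\cap N[x_j]$ for $j<k$, and let $w_k$ be the weight of $R_k$. Since $D_1\le\dots\le D_k$,
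\[
n-\sum_{j=1}^kD_j\ge\sum_{j=1}^kD_j(w_j-1)=\sum_{j=1}^{k-1}(D_k-D_j)(1-w_j)+D_k(W-k)\ge0.
\]
Thus $\sigma_k(G)\le n-k<n-s$, a contradiction.
\end{proof}

\end{document}
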